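\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb,amsthm,amsmath,amsfonts}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem*{claim}{Claim}

\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}
\title[Indecomposability of the derived category of a curve]{A short proof of the semi-orthogonal indecomposability of the derived category of a curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Okawa's theorem that the derived category of a smooth projective curve of positive genus is semi-orthogonally indecomposable. It uses neither Serre duality nor the Riemann--Roch theorem.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

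The steps of the minimal model program are conjectured to induce semi-orthogonal decompositions (SODs) of derived categories of coherent sheaves. One therefore wants to know which minimal varieties have no such decomposition. In dimension one all of them have this property, by the following theorem of Okawa \cite[Theorem 1.1]{o}. We work over an arbitrary field, and curves are connected.

\begin{theo}\label{main}
If $C$ is a smooth projective curve with $g(C)=\dim H^1(C,\OO_C)\ge 1$, then every SOD of the bounded derived category of coherent sheaves $D^b(C)$ is trivial.
\end{theo}

In this paper we prove Theorem \ref{main} by comparing degrees. Given a non-trivial SOD, one component of a skyscraper sheaf $\OO_x$ has a shifted vector bundle $V$ as a direct summand, and a shift of $\Ext^{*}(V,V)$ then embeds in $\Ext^{*}(V,\OO_x)$. The first space occupies two degrees and the second only one.

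Several proofs are known. The original one rests on a lemma of Gorodentsev, Kuleshov and Rudakov \cite[Lemma 7.2]{gkr}, which implies that both components of a sheaf are sheaves, and concludes with two spanning classes. The shortest one we know of is due to Kawatani and Okawa \cite[Theorem 3.1]{ko}. It uses Serre duality for complexes to split the triangle of $\OO_x$ on the open set where a canonical form does not vanish. This is done for every $x$ outside the base locus of $|K_C|$, and one then needs either the base point freeness of $|K_C|$ or a further argument on the base locus. The theorem is also a special case of criteria involving the paracanonical system \cite{l} or the Albanese morphism \cite{p2}.

The proof below dispenses with the lemma of \cite{gkr}, Serre duality, Riemann--Roch, the canonical bundle and spanning classes. It examines a single, arbitrary point. From geometry it needs only that the local rings at closed points are discrete valuation rings, that sheaf cohomology vanishes above the dimension of the support, and that $H^1(C,\OO_C)\neq 0$.

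The closest earlier argument is that of Stanley and van Roosmalen \cite{svr}, who recover the classification of $t$-structures on $D^b(C)$ from their theory of narrow subcategories of hereditary categories. The idea of projecting a torsion sheaf to a subcategory and contradicting the existence of self-extensions, which they obtain from Riemann--Roch, appears there. So does the device of testing a projection against its own summands. What we add is the observation that for an SOD the comparison of degrees above suffices, with none of that theory. Pirozhkov \cite[Section 4]{p1} also extracts a rigid bundle from the projection of a point, in his study of $\mathbb{P}^2$. Our Claim is akin to the dichotomy for thick subcategories in \cite[Corollary 4.2]{el}, and its use of the triangle of $\OO_C$ follows \cite{ko}.

\section{Proof}\label{Proof}

An SOD $D^b(C)=\langle\cA,\cB\rangle$ is a pair of strictly full triangulated subcategories such that $\Hom(\cB,\cA)=0$ and every object $E$ fits into a triangle
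\begin{equation*}
b\to E\to a\to b[1],\qquad a\in\cA,\quad b\in\cB.
\end{equation*}
It is trivial if $\cA=0$ or $\cB=0$. Decompositions with more components reduce to this case by grouping. Since $\cA=\cB^{\perp}$ and $\cB={}^{\perp}\cA$, both subcategories are closed under direct summands.

From now on, \emph{bundles} and \emph{torsion sheaves} are understood to be coherent and non-zero. The following three facts are standard (for the first, see \cite[Corollary 3.15]{h}). We include their proofs to show that no duality is hidden in them.

\begin{lem}\label{standard}
Let $C$ be a smooth projective curve, $V$ a bundle and $T$ a torsion sheaf on $C$.
\begin{enumerate}
\item\label{split} Every object of $D^b(C)$ is a finite direct sum of shifts of bundles and torsion sheaves.
\item\label{meet} $\Hom(V,T)\neq 0$ and $\Ext^1(T,V)\neq 0$.
\item\label{self} If $g(C)\ge 1$, then $\Ext^1(V,V)\neq 0$.
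\end{enumerate}
\end{lem}

\begin{proof}
(1) For coherent sheaves on $C$, the sheaf $\mathcal{E}xt^1$ has finite support and $\mathcal{E}xt^{\ge 2}=0$. Hence $\Ext^{\ge 2}=0$ by the local-to-global spectral sequence. By induction on the length, the truncation triangles of a bounded complex therefore split, so it is the sum of its shifted cohomology sheaves. A coherent sheaf modulo its torsion is locally free, and the torsion splits off because $\Ext^1(V,T)=H^1(C,V^{\vee}\otimes T)=0$ for all $V$ and $T$.

(2) Passing to a direct summand, we may assume that $T=\OO_C/\OO_C(-nx)$ for a closed point $x$ and some $n\ge 1$. Let $r$ be the rank of $V$. Then $V$ surjects onto $V\otimes T\cong T^{\oplus r}$. Moreover, the sequence $0\to V\to V(nx)\to T^{\oplus r}\to 0$ does not split, since its middle term is torsion free.

(3) The trace $V^{\vee}\otimes V\to\OO_C$ is a surjection of sheaves, in any characteristic. As $H^2$ of its kernel vanishes, $\Ext^1(V,V)=H^1(C,V^{\vee}\otimes V)$ surjects onto $H^1(C,\OO_C)\neq 0$.
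\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Assume that $D^b(C)=\langle\cA,\cB\rangle$ with $\cA\neq 0$ and $\cB\neq 0$. The numbers \eqref{split}--\eqref{self} refer to Lemma \ref{standard}.

\begin{claim}
Neither $\cA$ nor $\cB$ contains a torsion sheaf.
\end{claim}

\begin{proof}
Suppose that one of them does. The other contains no bundle by \eqref{meet}, so, being non-zero, it contains a torsion sheaf by \eqref{split}. By \eqref{meet} again, the first contains no bundle either. By \eqref{split}, all objects of $\cA$ and $\cB$ then vanish at the generic point. The triangle of $\OO_C$ shows that $\OO_C$ does too, which is absurd.
\end{proof}

Now take any closed point $x\in C$, and let
\begin{equation*}
b\to\OO_x\to a\to b[1]
\end{equation*}
be the triangle of its skyscraper sheaf. By the Claim $\OO_x\notin\cA$, so $b\neq 0$. By \eqref{split} and the Claim, $b$ has a direct summand $V[-i]$, where $V$ is a bundle in $\cB$. Since $V$ has no non-zero morphism to any shift of $a$, for every $j\in\mathbb{Z}$ we get
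\begin{equation*}
\Ext^{j-i}(V,V)\hookrightarrow\Hom(V,b[j])\cong\Hom(V,\OO_x[j])=H^j(C,V^{\vee}\otimes\OO_x).
\end{equation*}
The right hand side vanishes unless $j=0$. The left hand side is non-zero for $j=i$, where it contains the identity, and for $j=i+1$, by \eqref{self}. As $i$ and $i+1$ cannot both be zero, we have a contradiction.
\end{proof}

\begin{rem}
\begin{enumerate}
\item
The genus enters only at the very end, through Lemma \ref{standard}\,\eqref{self}. In any genus, the argument produces from a non-trivial SOD a bundle $V\in\cB$ with $\Ext^1(V,V)=0$.

\item
On $\mathbb{P}^1$ this does happen. For $D^b(\mathbb{P}^1)=\langle\OO(-1),\OO\rangle$ (see \cite[Corollary 8.29]{h}), the triangle of a rational point is
\begin{equation*}
\OO\to\OO_x\to\OO(-1)[1]\to\OO[1],
\end{equation*}
and the bundle in question is $V=\OO$.
\end{enumerate}
\end{rem}

\section{Higher dimensions}\label{higher dimensions}

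Okawa asked whether a smooth projective variety with globally generated canonical bundle can have a non-trivial SOD \cite[Problem 1.2]{o}. Kawatani and Okawa \cite{ko} showed that it cannot. Our argument does not recover their result, and the following example shows where it stops.

Let $C$ be a smooth projective complex curve with $g(C)\ge 1$, let $X=C\times\mathbb{P}^1$, and let $p\colon X\to C$ be the projection. Every bundle $V$ on $X$ has $\Ext^1(V,V)\neq 0$, because the trace makes $\OO_X$ a direct summand of $V^{\vee}\otimes V$ and $H^1(X,\OO_X)\neq 0$. Nevertheless, by \cite{or} there is an SOD
\begin{equation*}
D^b(X)=\langle p^{*}D^b(C)\otimes\OO_X(-1),\ p^{*}D^b(C)\rangle,
\end{equation*}
where $\OO_X(-1)$ is pulled back from $\mathbb{P}^1$. The first component contains the line bundle $\OO_X(-1)$, and the second contains the structure sheaf of each fibre of $p$. Thus on a surface a torsion sheaf can be semi-orthogonal to a bundle, which Lemma \ref{standard}\,\eqref{meet} forbids on a curve.

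\begin{thebibliography}{99}

\bibitem{el}
A.~Elagin and V.~A.~Lunts, \emph{Thick subcategories on curves}, arXiv:2007.02134.

\bibitem{gkr}
A.~L.~Gorodentsev, S.~A.~Kuleshov and A.~N.~Rudakov, \emph{$t$-stabilities and $t$-structures on triangulated categories}, Izv. Math. \textbf{68} (2004), 749--781.

\bibitem{h}
D.~Huybrechts, \emph{Fourier--Mukai transforms in algebraic geometry}, Oxford University Press, 2006.

\bibitem{ko}
K.~Kawatani and S.~Okawa, \emph{Nonexistence of semiorthogonal decompositions and sections of the canonical bundle}, arXiv:1508.00682.

\bibitem{l}
X.~Lin, \emph{On nonexistence of semi-orthogonal decompositions in algebraic geometry}, arXiv:2107.09564.

\bibitem{o}
S.~Okawa, \emph{Semi-orthogonal decomposability of the derived category of a curve}, Adv. Math. \textbf{228} (2011), 2869--2873; arXiv:1104.4902.

\bibitem{or}
D.~O.~Orlov, \emph{Projective bundles, monoidal transformations, and derived categories of coherent sheaves}, Russian Acad. Sci. Izv. Math. \textbf{41} (1993), 133--141.

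\bibitem{p1}
D.~Pirozhkov, \emph{Admissible subcategories of del Pezzo surfaces}, arXiv:2006.07643.

\bibitem{p2}
D.~Pirozhkov, \emph{Stably semiorthogonally indecomposable varieties}, arXiv:2011.12743.

\bibitem{svr}
D.~Stanley and A.-C.~van Roosmalen, \emph{$t$-structures for hereditary categories}, arXiv:1202.4803.

\end{thebibliography}

\end{document}
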